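\documentclass[11pt]{article}
\usepackage{a4wide,lmodern,amsmath,amsthm,amssymb,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Quantiles of L\'evy measures from a bounded range of strikes}
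\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistical theory of nonparametric calibration of exponential L\'evy models assumes that the quoted strikes exhaust the real line. We determine what remains possible if options of one maturity are quoted only in a bounded interval. A model of infinite variation is identified among all equivalent L\'evy martingale measures, however short the interval is. In a model of finite variation whose jump density has an exponential lower bound, no value of the tail function of the jump measure is identified. For activity index $\beta\in(1,2]$, where $\beta=2$ means a Brownian component, we find the minimax risk for the generalized quantiles up to constants, jointly in the number of quotes, the noise level and the length of the interval. For a locally $s$-smooth jump density and a fixed interval, $n$ exact quotes give the rate $n^{-(s+1)/\beta}$ and $n$ noisy quotes give $(\log n/\log\log n)^{-(s+1)/\beta}$, even if the quantile lies outside the interval. The latter rate is also minimax for censored increments.
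\end{abstract}

\section{Introduction}

Option prices show how the market values large and sudden moves of an asset. In an exponential L\'evy model this information is carried by the jump measure. It is conveniently summarized by the generalized quantiles of \citet{trabs2015}, which are the jump sizes exceeded with a prescribed intensity $\tau$. The quantiles of greatest interest describe crashes and may well lie below the lowest strike at which options are traded. We study whether, and how accurately, they can be recovered from options of one maturity whose strikes are confined to a bounded interval.

Nonparametric calibration goes back to \citet{cont2004} and its statistical theory to \citet{belomestny2006}. See \citet{trabs2014} for infinite activity, \citet{soehl2014} for confidence sets and \citet{qin2019} for short maturities. The convergence results in this literature rest on the Fourier transform of the option prices, and they let the range of strikes expand to the whole line. The resulting picture is familiar from low-frequency observations, cf.\ \citet{neumann2009}. If the characteristic function decays polynomially, the rates are polynomial. If it decays like $\exp(-c|u|^\beta)$, then \citet{trabs2015} obtains the rate $(\log n)^{-(s+1)/\beta}$ for the quantiles of an $s$-smooth jump density. The expanding range has been regarded as necessary for identification, cf.\ \citet[Sect.~3.2]{trabs2014}, and we know of no nonparametric consistency result without it.

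Our first result shows that a bounded range reverses this order of difficulty (Theorem~\ref{thm:ident} and Corollary~\ref{cor:emm}). For a process of \emph{infinite} variation, the prices in an arbitrarily short interval determine the martingale measure. For a process of \emph{finite} variation whose jump density has an exponential lower bound, they determine no quantile at all, not even those inside the interval. So the variance gamma model, which has polynomial rates on the whole line, is not identified, whereas the severely ill-posed models with a Brownian part are.

Our second result gives the accuracy (Theorem~\ref{thm:rate}). Suppose that $n$ strikes cover an interval of length $2A$, that the noise level is $\delta\ge0$ and that the activity index is $\beta\in(1,2]$. Then the minimax risk is of exact order $k^{-(s+1)/\beta}$, where $k$ is the largest integer with
\[
k\le n\qquad\text{and}\qquad k\log\big(e+k^{1-1/\beta}/A\big)\le\log(n/\delta).
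\]
A fixed interval thus costs only a power of $\log\log n$, and the location of the quantile plays no role. No moment condition is needed beyond the one that makes the price a martingale. We also determine how far the quantiles of two models can differ if both fit the quotes within a bid--ask spread (Theorem~\ref{thm:spread}), and the minimax rate for censored increments (Theorem~\ref{thm:cens}).

Uniqueness of infinitely divisible laws given their values on a half-line is a classical subject, see \citet{rossberg1974}, \citet{ibragimov1978} and the survey by \citet{ostrovskii1993}. \citet{kwasnicki2020} treats a half-line observed at all times, and \citet{berger2026} study unique continuation for L\'evy generators. We observe a bounded interval at a single time. Uniqueness is then immediate for analytic densities, and our contribution is the exact boundary. The positive half uses the idea of Beurling's gap theorem, cf.\ \citet[Chap.~VII]{koosis1988}. The negative half uses compactly supported functions with rapidly decaying Fourier transform in the manner of \citet{ingham1934}. The first step of our estimator is polynomial extrapolation, whose stability was studied by \citet{demanet2019} and \citet{batenkov2019}. Extrapolation alone does not suffice, because the part of the Fourier integral that it cannot reach is far larger than the characteristic function that we need. The new step is to integrate along a complex line which follows the saddle point and is itself estimated from the data.

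Section~\ref{sec:ident} introduces the model and treats identification. Option prices are studied in Section~\ref{sec:options} and censored increments in Section~\ref{sec:cens}. Section~\ref{sec:proofs} contains all proofs.

\section{Generalized quantiles and identification}\label{sec:ident}

Let $L$ be a L\'evy process with $\E[e^{L_1}]<\infty$. We describe it by the triplet $\theta=(\sigma^2,\gamma,\nu)$, where $\sigma^2$ is the volatility, $\nu$ is the L\'evy measure and $\gamma:=\log\E[e^{L_1}]$. Writing $z=\frac12+iu$, we have for $|\Im u|\le\frac12$
\begin{equation}\label{eq:psi}
\psi(u):=\log\E[e^{zL_1}]=\gamma z+\frac{\sigma^2}2z(z-1)+\int\big(e^{zx}-1-z(e^x-1)\big)\nu(\mathrm dx).
\end{equation}
The tail function and the generalized quantiles at level $\tau>0$ are
\[
N(t):=\begin{cases}\nu([t,\infty)),&t>0,\\ \nu((-\infty,t]),&t<0,\end{cases}\qquad q_\tau^\pm:=\sup\{t>0:N(\pm t)\ge\tau\}.
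\]

The discounted asset price is $S_0e^{L_t}$, and we call $\theta$ a \emph{martingale triplet} if $\gamma=0$. Fix a maturity $T>0$ and write the discounted strike as $S_0e^x$. In units of $S_0$, the price of the call for $x\ge0$ and of the put for $x<0$ is the option function
\[
O(x)=(1\wedge e^x)-\E[e^{L_T}\wedge e^x].
\]
Let $\F f(u)=\int e^{iux}f(x)\dd x$ and $\tilde P(\mathrm dy):=e^{y/2}P(L_T\in\mathrm dy)$. We use the pricing formula in the symmetric form of \citet{lewis2001}:
\begin{equation}\label{eq:V}
V(x):=e^{-x/2}\big((1\wedge e^x)-O(x)\big)=\int e^{-|x-y|/2}\tilde P(\mathrm dy),\qquad \F V(u)=\frac{e^{T\psi(u)}}{u^2+1/4}.
\end{equation}

The activity of the process at scale $2^{-j}$ is measured by
\[
\lambda_j(\theta):=\sigma^24^j+\nu\big(\{2^{-j-1}<|x|\le2^{-j}\}\big),\qquad j\ge0.
\]
The paths have finite variation if and only if $\sigma=0$ and $\int_{|x|\le1}|x|\,\nu(\mathrm dx)<\infty$, that is, if and only if $\sum_j2^{-j}\lambda_j(\theta)<\infty$.

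\begin{theorem}\label{thm:ident}
Let $I$ be a bounded interval with nonempty interior.
\begin{enumerate}
\item Suppose that $\sum_j2^{-j}(\lambda_j(\theta_1)\wedge\lambda_j(\theta_2))=\infty$. If the laws of $L_T$ under $\theta_1$ and $\theta_2$ agree on $I$, then $\theta_1=\theta_2$. In particular, two such martingale triplets are equal if their option functions agree on $I$.
\item Let $\theta=(0,0,\nu)$ be a martingale triplet of finite variation with
\begin{equation}\label{eq:minor}
\nu(\mathrm dx)\ge B^{-1}e^{-B|x|}\dd x\quad\text{for some }B>0.
\end{equation}
For every $t\ne0$ there is a smooth function $f$ with $|f(x)|\le(2B)^{-1}e^{-B|x|}$ such that the martingale triplet $\theta_1=(0,0,\nu+f\dd x)$ satisfies $O_1=O$ on $I$ and $N_1(t)\neq N(t)$.
\end{enumerate}
\end{theorem}

The statement on laws in (i) needs no moment condition. It includes processes whose marginals have no density, such as the lacunary examples of \citet{orey1968}. If $\nu$ has no atom at $t$ in (ii), then $|t|$ is a quantile of level $\tau=N(t)$ for $\theta$, but not for $\theta_1$.

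A risk-neutral measure has to be equivalent to the historical one, so the natural competitors of a triplet are those with an equivalent law of $(L_t)_{t\le T}$. For them we obtain a dichotomy.

\begin{corollary}\label{cor:emm}
Let $\theta$ be a martingale triplet satisfying \eqref{eq:minor}. The option prices on $I$ determine $\theta$ among all martingale triplets with an equivalent path law if and only if the paths have infinite variation. For the ``if'' part \eqref{eq:minor} is not needed.
\end{corollary}

\begin{example}
Every model with a Brownian component is identified in this sense, and so is the normal inverse Gaussian model. The variance gamma model is not. The pure jump CGMY model of \citet{carr2002}, with positive tempering parameters, is identified if and only if $Y\ge1$.
\end{example}

\section{Observation of option prices}\label{sec:options}

We observe $n$ prices at equidistant points of $I=[a-A,a+A]$,
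\begin{equation}\label{eq:obs}
O_j=O(x_j)+\delta\eps_j,\qquad x_j=a+A\,\frac{2j-n-1}n,\qquad j=1,\dots,n.
\end{equation}
The errors $\eps_j$ are independent and centered with variance at most one, and $\delta\in[0,1]$. The center $a$ is fixed, while $n$, $\delta$ and $A$ may vary.

For $\beta\in(1,2]$ and $R\geq1$ let $\G(\beta,R)$ be the set of all triplets with
\begin{equation}\label{eq:class}
|\gamma|\le R,\qquad\int_{|x|>1}(1+e^x)\nu(\mathrm dx)\le R,\qquad
\frac{y^{2-\beta}}R\le\sigma^2+\int_{|x|\le y}x^2\nu(\mathrm dx)\le Ry^{2-\beta}\quad(0<y\le1).
\end{equation}
For $\beta=2$ these are the processes with a Brownian component and jumps of any type. For $\beta<2$ they are pure jump processes of index $\beta$, whose small jumps need be neither symmetric nor absolutely continuous.

Regularity is required only near the quantile. Fix $t_0$ and $\zeta>0$ with $|t_0|>2\zeta$, and put $J=(t_0-2\zeta,t_0+2\zeta)$ and $J_0=[t_0-\zeta,t_0+\zeta]$. These intervals may be far away from $I$. For $s,\tau>0$ let $\G_\tau^s$ consist of all $\theta\in\G(\beta,R)$ such that $\nu$ has a density on $J$ with
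\[
\|\nu\|_{C^s(J)}\le R,\qquad\inf_J\nu\ge1/R,\qquad N(q)=\tau\ \text{ for some }q=q(\theta)\in J_0 .
\]
Here $C^s$ is the H\"older space, understood in the Lipschitz sense for integer $s$. Depending on the sign of $t_0$, the target $q$ is $q_\tau^+$ or $-q_\tau^-$. The martingale triplets in $\G_\tau^s$ form the class $\M_\tau^s$.

Set $\alpha:=1-1/\beta\in(0,\frac12]$. The \emph{effective number of quotes} at accuracy $\eps\in[0,1]$ is
\begin{equation}\label{eq:kstar}
k_*(\eps):=\max\big\{k\in\{1,\dots,n\}:(e+k^\alpha/A)^{-k}\ge\eps\big\},\qquad\max\emptyset:=1.
\end{equation}

To motivate the estimator, write $\Phi:=\F V=e^\Psi$, so that $\Psi=T\psi-\log p$ with $p(u)=u^2+\frac14$. The value $\Phi(u)$ is as small as $e^{-c|u|^\beta}$ because of cancellation in the Fourier integral, and truncating the integral destroys this cancellation. But $V$ is an entire function. On the line $\R-i\Psi'(u)$, which passes through the saddle point, the locally averaged integrand is no larger than the integral, so that a bounded piece of the line suffices. The unknown shift $\Psi'(u)$ can be tracked from frequency zero upwards.

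With positive constants $c_0,c_1,c_2,\kappa$ that depend only on $T,\beta,R$ and are chosen in Section~\ref{sec:upper}, let
\[
k:=\lfloor c_0k_*(\delta/n)\rfloor,\qquad r:=c_1k^\alpha,\qquad U:=c_2k^{1/\beta}.
\]
Let $X$ be $\mathcal N(0,\kappa^2)$-distributed if $\beta=2$. If $\beta<2$, let $X=\kappa\sum_{j\ge1}j^{-1/\beta}\xi_j$ with independent $\xi_j$ that are uniform on $[-1,1]$. Put $W(y):=P(|y+X|\le r/4)$. The estimator is computed in three steps.
\begin{enumerate}
\item Let $A':=A\wedge(r/2)$ and $\ell:=\lfloor nA'/(Ak)\rfloor$. Take $k\ell$ consecutive strikes in $[a-A',a+A']$ and split them into $\ell$ interlaced arithmetic progressions of length $k$. On each progression interpolate the values $e^{-x_j/2}((1\wedge e^{x_j})-O_j)$ by a polynomial of degree less than $k$. Let $\hat V$ be the average of these $\ell$ polynomials.
\item For $u\ge0$, $b\in\mathbb C$ and $l\in\{0,1\}$ define
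\[
\hat\Phi_l(u,b):=\int_{-r/2}^{r/2}W(y)\,(iz)^le^{iuz}\,\hat V(z)\dd y,\qquad z=y-ib.
\]
Starting from $b_0=0$, set $\hat\Psi'(u):=\hat\Phi_1(u,b_j)/\hat\Phi_0(u,b_j)$ for $u\in(j,j+1]$ and $b_{j+1}:=\hat\Psi'(j+1)$. For $0\le u\le U$ let
\[
T\hat\psi(u):=\log|\hat\Phi_0(0,0)|+\int_0^u\hat\Psi'(v)\dd v+\log p(u),\qquad\hat\psi(-u):=\overline{\hat\psi(u)}.
\]
\item Let $K$ be an even, real Schwartz function with $\F K=1$ near zero and $\supp\F K\subset[-1,1]$. Define
\begin{equation}\label{eq:Nhat}
\hat N(t):=\sign(t)e^{-t/2}\F^{-1}\Big[\frac{\hat\psi(u)}{1/2+iu}\F K(u/U)\Big](t),
\end{equation}
and let $\hat q$ be the smallest minimizer of $|\hat N(t)-\tau|$ over $t\in J_0$.
\end{enumerate}
We set $\hat q:=t_0$ if a denominator vanishes or if $k$ is below a constant $k_0=k_0(T,\beta,R,a)$. The last step follows the minimum contrast approach of \citet{trabs2015}. None of the steps uses the smoothness $s$.

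In the next two theorems the constants $c,C>0$ and $R_0$ do not depend on $n$, $\delta$ or $A$.

\begin{theorem}\label{thm:rate}
Let $\beta\in(1,2]$ and $s,\tau>0$. For all $n\ge1$, $\delta\in[0,1]$ and $0<A\le n^\alpha$ we have
\[
\sup_{\theta\in\M_\tau^s}\E_\theta|\hat q-q(\theta)|\le C\,k_*(\delta/n)^{-(s+1)/\beta}.
\]
If the $\eps_j$ are standard normal and $R\ge R_0$, then
\[
\inf_{\tilde q}\sup_{\theta\in\M_\tau^s}\E_\theta|\tilde q-q(\theta)|\ge c\,k_*(\delta/n)^{-(s+1)/\beta},
\]
where the infimum extends over all estimators based on \eqref{eq:obs}.
\end{theorem}

Three special cases are worth recording.
\begin{center}
\begin{tabular}{lll}
\hline\hline
noise & range of strikes & minimax rate\\\hline
$\delta=0$ & any $A\le n^\alpha$ & $n^{-(s+1)/\beta}$\\
$\delta>0$ fixed & $A$ fixed & $(\log n/\log\log n)^{-(s+1)/\beta}$\\
$\delta>0$ fixed & $(\log n)^\alpha\lesssim A\le n^\alpha$ & $(\log n)^{-(s+1)/\beta}$\\\hline\hline
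\end{tabular}
\end{center}
The last line is the rate of \citet{trabs2015}. By \eqref{eq:kstar} it is attained exactly when $A\gtrsim(\log n)^\alpha$, which is $\sqrt{\log n}$ in the presence of a Brownian part. Proposition~\ref{prop:two} shows that no placement of $n$ noisy quotes on the real line does better.

If the quotes are only known to be correct up to a spread $\delta$, the natural question is how much the compatible models can disagree.

\begin{theorem}\label{thm:spread}
Let $\beta,s,\tau,n,\delta,A$ be as in Theorem~\ref{thm:rate} and $R\ge R_0$. Then
\[
D:=\sup\Big\{|q(\theta_1)-q(\theta_2)|:\theta_1,\theta_2\in\M_\tau^s,\ \max_j|O_{\theta_1}(x_j)-O_{\theta_2}(x_j)|\le\delta\Big\}
\]
satisfies $c\,k_*(\delta)^{-(s+1)/\beta}\le D\le C\,k_*(\delta)^{-(s+1)/\beta}$.
\end{theorem}

For a fixed interval and small $\delta$, a number of strikes of order $\log(1/\delta)/\log\log(1/\delta)$ therefore already gives the best possible order of accuracy.

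\begin{remark}
The lower bounds hold for arbitrary strikes in $I$. The estimator adapts to $s$, but its tuning uses $\beta$ and $R$, and we have not tried to make the constants small enough for practical use. At the critical index $\beta=1$ Theorem~\ref{thm:ident} gives identification, but we do not determine the rate.
\end{remark}

\section{Censored observations of the process}\label{sec:cens}

The same phenomena occur for direct observations that are recorded only within fixed limits. Let $Y_j=L_{jT}-L_{(j-1)T}$ and suppose that we observe
\[
Z_j:=(Y_j\vee(a-A))\wedge(a+A),\qquad j=1,\dots,n,
\]
with $a$ and $A>0$ fixed. The martingale condition is dropped. The law of $Z_1$ is determined by the option function near $I$, so Theorem~\ref{thm:ident}(ii) shows that the quantiles are in general not identified under finite variation.

For $\beta\in(1,2]$ we replace $V$ and $p$ by
\begin{equation}\label{eq:Vcens}
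V(x):=e^{x/2}P(L_T>x),\qquad p(u):=\tfrac12+iu,
\end{equation}
so that again $\F V=e^{T\psi}/p$. Take $k=\lfloor c_0\log n/\log\log n\rfloor$. Let $\hat V$ be the polynomial of degree less than $k$ that interpolates $e^{x/2}n^{-1}\sum_j\1_{\{Z_j>x\}}$ at the points $a+A(2i-k-1)/k$, $i=1,\dots,k$. Steps (ii) and (iii) are unchanged.

\begin{theorem}\label{thm:cens}
Let $\beta\in(1,2]$, $s,\tau>0$ and $R\ge R_0$. As $n\to\infty$,
\[
\inf_{\tilde q}\sup_{\theta\in\G_\tau^s}\E_\theta|\tilde q-q(\theta)|\asymp\Big(\frac{\log n}{\log\log n}\Big)^{-(s+1)/\beta},
\]
and the estimator just described attains this rate.
\end{theorem}

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. We write $\sinc v=\sin(v)/v$, which is the characteristic function of the uniform law on $[-1,1]$. The Dirac measure at $y$ is denoted by $\delta_y$.

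\subsection{Proofs for Section~\ref{sec:ident}}

\subsubsection{Uniqueness under infinite variation}

We use the following classical fact \citep[Chap.~III]{koosis1988}. If $F$ is bounded and holomorphic in the upper half-plane, continuous up to the real line and not identically zero, then $\int\log|F(u)|(1+u^2)^{-1}\dd u>-\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:ident}(i)]
The right derivative of $x\mapsto\E[e^{L_T}\wedge e^x]$ is $e^xP(L_T>x)$. Equal option functions on $I$ thus imply equal laws on the interior of $I$. Let $d$ be the difference of the two laws, translated such that it vanishes on $[-2l,2l]$ for some $l\in(0,1]$. Put $\lambda_j:=\lambda_j(\theta_1)\wedge\lambda_j(\theta_2)$. Since $1-\cos y\ge1/10$ for $1/2\le|y|\le2$, the L\'evy--Khintchine formula gives
\begin{equation}\label{eq:dyadic}
|\F d(u)|\le2e^{-T\lambda_j/10}\qquad\text{for }2^j\le|u|\le2^{j+1}.
\end{equation}
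Let $\chi$ be a smooth probability density supported in $[-l,l]$. Then $d_1:=d*\chi$ vanishes on $[-l,l]$, and both $d_1$ and $\F d_1$ are integrable. The function $F(u):=\int_0^\infty e^{iux-x}d_1(x)\dd x$ is bounded and holomorphic in the upper half-plane and continuous up to the boundary.

Let $H_m$ be the distribution function of the mean of $m$ independent uniform variables on $[-l,l]$. It equals $\1_{(0,\infty)}$ outside $[-l,l]$. Hence for every $m\ge1$ and $u\in\R$
\[
F(u)=\int e^{iux}d_1(x)e^{-x}H_m(x)\dd x=\frac1{2\pi}\int\F d_1(u-v)\,\frac{\sinc^m(l(v+i)/m)}{1-iv}\dd v.
\]
The fraction is bounded in modulus by $e^l\min\{1,(m/(l|v|))^m\}$. For large $j$ and $u\in[\frac542^j,\frac742^j]$ choose $m=\lfloor l2^{j-2}/e\rfloor$. Using \eqref{eq:dyadic} for $|v|\le2^{j-2}$ and the decay of the fraction for $|v|>2^{j-2}$, we obtain
\[
|F(u)|\le C\big(e^{-T\lambda_j/10}+e^{-m}\big)\|\F\chi\|_{L^1}\le Ce^{-c(\lambda_j\wedge2^j)}.
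\]
The interval $[\frac542^j,\frac742^j]$ has mass of order $2^{-j}$ under $(1+u^2)^{-1}\dd u$, and $\sum_j(2^{-j}\lambda_j\wedge1)=\infty$ by assumption. So the logarithmic integral of $F$ is $-\infty$ and $F\equiv0$. Thus $d_1=0$ on $(0,\infty)$, and by reflection also on $(-\infty,0)$. Letting $\chi$ tend to $\delta_0$ gives $d=0$. The law of $L_T$ determines the triplet.
\end{proof}

\subsubsection{A perturbation lemma}

All our counterexamples come from one construction, which turns a linear perturbation of the prices into an exact perturbation of $\nu$. For $B\ge1/2$ put
\[
\omega_B(x):=\frac{e^{-B|x|}}{1+x^2},\qquad\|g\|_B:=2\pi\sup_x\frac{|g(x)|}{\omega_B(x)}.
\]
Since $\omega_B*\omega_B\le2\pi\omega_B$, we have $\|g*h\|_B\le\|g\|_B\|h\|_B$. Moreover, $\int e^{|x|/2}|g(x)|\dd x\le\|g\|_B/2$.

\begin{lemma}\label{lem:pert}
Let $(\sigma^2,0,\nu)$ be a martingale triplet. Let $G\in C^2(\R)$ be real with $\|G^{(j)}\|_B<\infty$ for $j\le2$, and suppose that $g:=G/4-G''$ satisfies $\|g\|_B\le1/2$. Define
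\[
f(x):=\frac{e^{-x/2}}T\sum_{j\ge1}\frac{(-1)^{j-1}}jg^{*j}(x).
\]
Then $\|e^{x/2}f\|_B\le2\|g\|_B/T$ and $\int f=\int e^xf=0$. If $\nu+f\dd x\ge0$, the triplet $(\sigma^2,0,\nu+f\dd x)$ satisfies $O_1-O=-e^{x/2}(\tilde P*G)$ and, for $t\ne0$,
\begin{equation}\label{eq:Ndiff}
N_1(t)-N(t)=\sign(t)\frac{e^{-t/2}}T\sum_{j\ge1}\frac{(-1)^{j-1}}j\big((G'+G/2)*g^{*(j-1)}\big)(t).
\end{equation}
\end{lemma}

\begin{proof}
The series converges in $\|\cdot\|_B$, which gives the norm bound. For $|\Im u|\le1/2$ we have $\F g(u)=(u^2+\frac14)\F G(u)$ and $T\F[e^{x/2}f](u)=\log(1+\F g(u))$. Taking $u=\pm i/2$ yields $\int f=\int e^xf=0$. By \eqref{eq:psi} it follows that $\psi_1=\psi+\F[e^{x/2}f]$, that is, $e^{T\psi_1}=e^{T\psi}(1+\F g)$. Now \eqref{eq:V} shows $V_1-V=\tilde P*G$.

With $G_j:=G*g^{*(j-1)}$ we have $e^{-x/2}g^{*j}=-(e^{-x/2}(G_j'+G_j/2))'$. Integration over $[t,\infty)$ proves \eqref{eq:Ndiff} for $t>0$. For $t<0$ use in addition $\int_{-\infty}^tf=-\int_t^\infty f$.
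\end{proof}

\subsubsection{Non-uniqueness under finite variation}

\begin{proof}[Proof of Theorem~\ref{thm:ident}(ii)]
\emph{Step 1: An approximate inverse of $\tilde P$.} Let $\tilde\nu:=e^{x/2}\nu$ and $\tilde\nu_M:=\1_{\{|x|>M\}}\tilde\nu$. Fix $M\ge1$ so large that $\mu:=\sum_{j\ge1}(T\tilde\nu_M)^{*j}/j!$ has mass at most $1/2$. The function
\[
\psi_M(u):=\psi(u)-\F\tilde\nu_M(u)=a_0+ia_1u+\int_{|x|\le M}(e^{iux}-1)\tilde\nu(\mathrm dx),\qquad a_0,a_1\in\R,
\]
is entire, and $e^{T\psi}=e^{T\psi_M}\F[\delta_0+\mu]$. Finite variation gives, for $u=u_1+iu_2$ with $|u_2|\le B+2$,
\begin{equation}\label{eq:psiM}
-\Re\psi_M(u)\le C+\int_{|x|\le1}(1-\cos u_1x)\tilde\nu(\mathrm dx)\le C+\frac1{6T}\sum_{j\ge0}m_j(1\wedge4^{-j}u_1^2),
\end{equation}
where $m_j:=\lceil12T\tilde\nu(\{2^{-j-1}<|x|\le2^{-j}\})\rceil$. It also gives $\sum_j2^{-j}m_j<\infty$. Therefore
\[
\F\chi(u):=\F\chi_0(u)\prod_{j\ge0}\sinc^{m_j}(2^{-j}u)
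\]
defines a smooth, compactly supported probability density $\chi$ whenever $\chi_0$ is one. For $v=v_1+iv_2$ we have
\[
|\sinc v|\le|\sinc v_1|+e^{|v_2|}-1\le e^{-(1\wedge v_1^2)/6}\big(1+2(e^{|v_2|}-1)\big).
\]
Together with \eqref{eq:psiM} this shows $|\F\chi\,e^{-T\psi_M}|\le C|\F\chi_0|$ on the strip $|\Im u|\le B+2$. By a shift of the contour, $G_0:=\F^{-1}[\F\chi\,e^{-T\psi_M}]$ is a real, nonzero, smooth function all of whose derivatives are $\mathcal O(e^{-(B+2)|x|})$. By construction
\[
\tilde P*G_0=\chi*(\delta_0+\mu).
\]

\emph{Step 2: Perturbations that are invisible on $I$.} Let $I'$ be a compact interval containing $I-\supp\chi$. The map $m\mapsto\1_{I'}(\mu*m)$ has norm at most $1/2$ on the finite signed measures on $I'$. So for $y\notin I'$ there is a signed measure $m_y$ on $I'$ with
\[
m_y+\1_{I'}(\mu*m_y)=\1_{I'}(\mu*\delta_y),\qquad\|m_y\|_{TV}\le2\mu(I'-y).
\]
Put $e_y:=\delta_y-m_y$. Then $(\delta_0+\mu)*e_y$ vanishes on $I'$, and hence $\tilde P*G_0*e_y=0$ on $I$.

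Apply Lemma~\ref{lem:pert}, with the norm $\|\cdot\|_{B+1}$, to $G=G_0*(\eta_1e_{y_1}+\eta_2e_{y_2})$. For all sufficiently small $\eta_1,\eta_2$ we get a smooth $f$ with $|f|\le(2B)^{-1}e^{-B|x|}$ and $O_1=O$ on $I$.

\emph{Step 3: The tail function changes.} By \eqref{eq:Ndiff}, $N_1(t)-N(t)$ is a convergent power series in $(\eta_1,\eta_2)$. The coefficient of $\eta_1\eta_2$ is a nonzero multiple of
\[
(h*e_{y_1}*e_{y_2})(t),\qquad h:=(G_0'+G_0/2)*(G_0/4-G_0'').
\]
The function $h$ is bounded and continuous, and $\F h=(\frac12-iu)(u^2+\frac14)(\F G_0)^2$ is not identically zero. Choose $x_0$ with $h(t-x_0)\ne0$, and let $y_1\to\infty$ with $y_2=x_0-y_1$. Since $\|m_y\|_{TV}\to0$ as $|y|\to\infty$, the expression in the last display tends to $h(t-x_0)$. For large $y_1$ the power series is thus not identically zero, and $N_1(t)\ne N(t)$ for some arbitrarily small $(\eta_1,\eta_2)$.
\end{proof}

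\begin{proof}[Proof of Corollary~\ref{cor:emm}]
By \citet[Thm.~33.1]{sato1999}, two triplets $\theta,\theta_1$ with equivalent path laws have the same volatility and satisfy $\int(\sqrt{\mathrm d\nu}-\sqrt{\mathrm d\nu_1})^2<\infty$. Hence $\sqrt{\lambda_j(\theta)}-\sqrt{\lambda_j(\theta_1)}$ is bounded, so that $\lambda_j(\theta_1)\ge\lambda_j(\theta)/2-C$. If $\theta$ has infinite variation, Theorem~\ref{thm:ident}(i) applies.

Under finite variation take $\theta_1$ from Theorem~\ref{thm:ident}(ii). Since $\int(e^x-1)f=0$, the two processes have the same drift. Each is the sum of a common L\'evy process and an independent compound Poisson process, with L\'evy density $B^{-1}e^{-B|x|}$ or $B^{-1}e^{-B|x|}+f$, respectively. These densities are equivalent, and thus so are the path laws.
\end{proof}

\subsection{Upper bounds for Section~\ref{sec:options}}\label{sec:upper}

Let $\Sigma:=\{v\in\mathbb C:|\Im v|\le1/4\}$. The constants below are uniform over $\G(\beta,R)$. The tuning constants are fixed in the order $\kappa,c_1,c_0,c_2$, and $k_0$ is enlarged whenever necessary. Apart from Lemma~\ref{lem:extra}, all statements hold for both choices $p(u)=u^2+\frac14$ and $p(u)=\frac12+iu$.

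\subsubsection{The exponent and the window}

\begin{lemma}\label{lem:exp}
For $u\in\R$ and $v\in\Sigma$ we have
\begin{gather}
|\Psi(0)|+|\Psi'(0)|+|\Psi''(v)|\le C,\qquad|\Psi'(u+v)-\Psi'(u)|\le C(1+|v|)^{\beta-1},\label{eq:incr}\\
ce^{-C|u|^\beta}\le|\Phi(u)|\le Ce^{-c|u|^\beta}.\label{eq:decay}
\end{gather}
The function $V$ is entire with $|V(x+iy)|\le C\exp(C|y|^{1/\alpha})$.
\end{lemma}

\begin{proof}
On $\Sigma$ the function $\log p$ is holomorphic with bounded first and second derivatives, so it suffices to show \eqref{eq:incr} for $\psi$. The bounds at zero follow from \eqref{eq:psi} and \eqref{eq:class}. So does the bound on $\psi''(v)=-\sigma^2-\int x^2e^{x/2}e^{ivx}\nu(\mathrm dx)$, because $x^2e^{x/2+|x|/4}\le C(1+e^x)$. This also settles the second claim for $|v|\le1$. For $|v|>1$ a dyadic decomposition and $\beta>1$ give
\begin{align*}
|\psi'(u+v)-\psi'(u)|&\le C+C\Big(\sigma^2|v|+\int_{|x|\le1}|x|(1\wedge|vx|)\nu(\mathrm dx)\Big)\\
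&\le C+CR\Big(|v|^{\beta-1}+\sum_{1\le 2^j\le|v|}2^{j+1}2^{-j(2-\beta)}\Big)\le C|v|^{\beta-1}.
\end{align*}
The lower bound in \eqref{eq:decay} follows by integrating \eqref{eq:incr}. For the upper bound note that for $|u|\ge1$
\[
\psi(0)-\Re\psi(u)=\frac{\sigma^2u^2}2+\int(1-\cos ux)e^{x/2}\nu(\mathrm dx)\ge cu^2\Big(\sigma^2+\int_{|x|\le1/|u|}x^2\nu(\mathrm dx)\Big)\ge c|u|^\beta.
\]
Finally, $V(z)=\frac1{2\pi}\int e^{-iuz}\Phi(u)\dd u$, and Young's inequality with the conjugate exponents $\beta$ and $1/\alpha$ gives the growth bound.
\end{proof}

Put $C_1:=1+\sup_\theta(|\Psi'(0)|+\sup_\Sigma|\Psi''|)$. By \eqref{eq:incr} there is a constant $C_2$ such that for $u\in\R$ and $b\in\mathbb C$
\begin{equation}\label{eq:saddle}
|b-\Psi'(u)|\le C_1\quad\Longrightarrow\quad|e^{-bv}\Phi(u+v)|\le|\Phi(u)|\,e^{C_2(1+|v|^\beta)}\quad\text{for all }v\in\Sigma.
\end{equation}
We fix $\kappa$ by $(\kappa/e)^\beta=C_2+1$.

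\begin{lemma}\label{lem:window}
The variable $X$ has a symmetric density $w$ with $|\F w(v)|\le Ce^{-(C_2+1)|v|^\beta}$ on $\Sigma$, and $P(|X|\ge x)\le C\exp(-cx^{1/\alpha})$ for $x>0$.
\end{lemma}

\begin{proof}
This is clear for $\beta=2$. For $\beta<2$ the characteristic function is $\prod_j\sinc(\kappa j^{-1/\beta}v)$. We have $|\sinc v|\le e^{(\Im v)^2/2}(1\wedge|v|^{-1})$ and $\sum_jj^{-2/\beta}<\infty$. Since $\kappa j^{-1/\beta}|v|\ge e$ for $j\le(\kappa|v|/e)^\beta$, the first bound follows.

For large $x$ let $m=\lfloor(\alpha x/(2\kappa))^{1/\alpha}\rfloor$. The first $m$ terms of $X$ sum to at most $x/2$ in modulus. By Hoeffding's inequality the remaining sum exceeds $x/2$ in modulus with probability at most $2\exp(-cx^2m^{1-2\alpha})\le2\exp(-cx^{1/\alpha})$.
\end{proof}

\subsubsection{Extrapolation}

\begin{lemma}\label{lem:extra}
The constants $c_1$ and $c_0$ can be chosen such that the following holds for $A\le n^\alpha$ and $k=\lfloor c_0k_*(\eps)\rfloor\ge k_0$. Let
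\[
\Omega:=\Big\{\sup_{|z|\le r}|\hat V(z)-V(z)|\le e^{-k}\Big\}.
\]
If $\eps=\delta/n$, then $P(\Omega)\ge1-Ce^{-k}$ in the model \eqref{eq:obs}. If $\eps=\delta$, then $\Omega$ holds for all data with $\max_j|O_j-O(x_j)|\le\delta$.
\end{lemma}

\begin{proof}
Let $k_0$ be so large that $|a|\le r/2$. Then all nodes lie in $[-r,r]$. If $Q$ interpolates $V$ at $k$ nodes $y_1,\dots,y_k\in[-r,r]$ and $c_1\le1/2$, Hermite's formula and Lemma~\ref{lem:exp} give for $|z|\le r$
\begin{equation}\label{eq:hermite}
|V(z)-Q(z)|=\Big|\frac1{2\pi i}\oint_{|v|=k^\alpha}\prod_{j=1}^k\frac{z-y_j}{v-y_j}\,\frac{V(v)}{v-z}\dd v\Big|\le C(4c_1)^ke^{Ck}.
\end{equation}
We fix $c_1$ such that this is at most $e^{-k}/2$, and we put $c_0:=\min\{c_1^2/4,1/28\}$. Since $A\le n^\alpha$ and $k\le c_0n$,
\[
\frac{nA'}{Ak}\ge\min\Big\{\frac nk,\frac{c_1}2\Big(\frac nk\Big)^{1-\alpha}\Big\}\ge\frac{c_1}2\Big(\frac nk\Big)^{1/2}\ge1.
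\]
So step (i) is well defined, $\ell\ge c(n/k)^{1/2}$, and each progression has spacing $2A\ell/n\ge A'/k$. If $\delta=0$, we are done. Otherwise, note that the Lagrange basis polynomials $l_1,\dots,l_k$ of a progression satisfy, for $|z|\le2r$,
\begin{equation}\label{eq:lagrange}
\sum_{j=1}^k|l_j(z)|\le\sum_{j=1}^{k}\frac{(3rk/A')^{k-1}}{(j-1)!\,(k-j)!}=\frac{(6rk/A')^{k-1}}{(k-1)!}\le\Big(\frac{6er}{A'}\Big)^k.
\end{equation}
By \eqref{eq:kstar} we have $e^k\le(e+k^\alpha/A)^k\le\eps^{-c_0}$. Since $r\le k$ and $r/A'\le e+k^\alpha/A$, it follows that $e^{r/2}(6er/A')^k\le\eps^{-5c_0}$.

Let $\xi$ be the contribution of the observation errors to $\hat V$. It remains to show $\sup_{|z|\le r}|\xi|\le e^{-k}/2$. For errors bounded by $\delta=\eps$ this follows from $|\xi|\le\eps^{1-5c_0}\le e^{-2k}$. In the model \eqref{eq:obs} the $\ell$ polynomials are independent, so Cauchy's formula on the circle $|z|=2r$ gives
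\[
\E\sup_{|z|\le r}|\xi(z)|^2\le4\sup_{|z|=2r}\E|\xi(z)|^2\le\frac{4\delta^2}\ell\eps^{-10c_0}\le C\sqrt k\,\eps^{1/2-10c_0}\le Ce^{-3k}\eps^{1/2-14c_0}\le Ce^{-3k}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsubsection{Tracking the saddle point}

The next proposition is the core of the upper bound. It is purely deterministic.

\begin{prop}\label{prop:track}
The constant $c_2$ can be chosen such that for $k\ge k_0$, on $\Omega$, no denominator in step (ii) vanishes and
\[
\sup_{|u|\le U}|\hat\psi(u)-\psi(u)|\le Ce^{-r/20}.
\]
\end{prop}

\begin{proof}
We may assume $U\ge1$. Let $u\in[0,U]$ and $|b-\Psi'(u)|\le C_1$. We first show
\begin{equation}\label{eq:rel}
|\hat\Phi_l(u,b)-\Phi^{(l)}(u)|\le CUe^{-r/16}|\Phi(u)|,\qquad l=0,1.
\end{equation}
By \eqref{eq:incr} we have $|b|\le CU^{\beta-1}=Cc_2^{\beta-1}k^\alpha$, which is at most $r/4$ for small $c_2$. With $z=y-ib$ define
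\[
H_l(y):=(iz)^le^{iuz}V(z)=\frac1{2\pi}\int e^{-ivy}e^{-bv}\Phi^{(l)}(u+v)\dd v,\qquad y\in\R.
\]
The second expression follows for $l=0$ from Fourier inversion, and for $l=1$ by differentiating in $u$. Convolution with $w$ gives
\[
w*H_l(x)=\frac1{2\pi}\int e^{-ivx}\,\F w(v)e^{-bv}\Phi^{(l)}(u+v)\dd v.
\]
By \eqref{eq:incr}, \eqref{eq:saddle} and Lemma~\ref{lem:window},
\[
|\F w(v)e^{-bv}\Phi^{(l)}(u+v)|\le CU|\Phi(u)|(1+|v|)e^{-|v|^\beta},\qquad v\in\Sigma.
\]
Shifting the contour to $\Im v=\pm1/4$ and applying Fourier inversion, we obtain
\begin{equation}\label{eq:local}
|w*H_l(x)|\le CU|\Phi(u)|e^{-|x|/4},\qquad\int w*H_l(x)\dd x=\Phi^{(l)}(u).
\end{equation}
Since $\int WH_l=\int_{-r/4}^{r/4}w*H_l$, the error decomposes as
\[
\hat\Phi_l(u,b)-\Phi^{(l)}(u)=\int_{-r/2}^{r/2}W(y)(iz)^le^{iuz}(\hat V-V)(z)\dd y-\int_{|y|>r/2}WH_l-\int_{|x|>r/4}w*H_l .
\]
The last term obeys the bound in \eqref{eq:rel} by \eqref{eq:local}. For the other two, Lemma~\ref{lem:exp} shows that $|e^{iuz}|$, $|V(z)|$ and $1/|\Phi(u)|$ are all bounded by $Ce^{C_3U^\beta}$, where $C_3$ does not depend on $c_2$. In the first term $|z|\le r$, so that $|\hat V-V|\le e^{-k}$. In the second term $W(y)\le P(|X|\ge|y|/2)\le C\exp(-c|y|^{1/\alpha})$, and $r^{1/\alpha}=c_1^{1/\alpha}k$. Both terms are therefore bounded by
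\[
C\exp\big(3C_3U^\beta-c_3k\big)|\Phi(u)|
\]
with some $c_3>0$ that does not depend on $c_2$. We choose $c_2$ so small that $3C_3c_2^\beta\le c_3/2$. As $r\le\sqrt k$, this proves \eqref{eq:rel}.

For large $k$, \eqref{eq:rel} and $|\Psi'(u)|\le CU$ imply $\hat\Phi_0(u,b)\ne0$ and
\begin{equation}\label{eq:ratio}
\Big|\frac{\hat\Phi_1(u,b)}{\hat\Phi_0(u,b)}-\Psi'(u)\Big|\le CU^2e^{-r/16}\le1.
\end{equation}
By the definition of $C_1$, the value $b_0=0$ satisfies $|b_0-\Psi'(u)|\le C_1$ on $[0,1]$. If $|b_j-\Psi'(u)|\le C_1$ on $[j,j+1]$ and $j+1\le U$, then \eqref{eq:ratio} gives $|b_{j+1}-\Psi'(j+1)|\le1$. Hence $|b_{j+1}-\Psi'(u)|\le C_1$ on $[j+1,j+2]$. By induction $|\hat\Psi'-\Psi'|\le CU^2e^{-r/16}$ on $(0,U]$.

Since $\Phi(0)>0$, \eqref{eq:rel} also gives $|\log|\hat\Phi_0(0,0)|-\Psi(0)|\le CUe^{-r/16}$. Integration yields $|\hat\psi-\psi|\le CU^3e^{-r/16}\le Ce^{-r/20}$ on $[0,U]$. Negative frequencies follow by conjugation.
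\end{proof}

\subsubsection{From the exponent to the quantile}

\begin{lemma}\label{lem:quant}
For $\theta\in\G_\tau^s$ and $k\ge k_0$ we have $|\hat q-q(\theta)|\le Ck^{-(s+1)/\beta}$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $N_U$ be given by \eqref{eq:Nhat} with $\psi$ in place of $\hat\psi$. Proposition~\ref{prop:track} yields $|\hat N-N_U|\le CUe^{-r/20}\le CU^{-s-1}$ on $J_0$. To bound the bias, define
\[
m(y):=e^{-y/2}\int(e^x-e^y)_+\nu(\mathrm dx)\quad(y>0),\qquad m(y):=e^{-y/2}\int(e^y-e^x)_+\nu(\mathrm dx)\quad(y<0),
\]
and $\mu:=\frac{\sigma^2}2\delta_0+m\dd y$. Insert the identity
\[
e^{zx}-1-z(e^x-1)=-z(1-z)\int_0^xe^{(z-1)y}(e^x-e^y)\dd y
\]
into \eqref{eq:psi}. Fubini's theorem gives
\[
\frac{\psi(u)}{1/2+iu}=\gamma-(\tfrac12-iu)\F\mu(u),\qquad\mu(\R)=2\gamma-4\psi(0)\le C.
\]
With $K_U(x):=UK(Ux)$ we thus have
\[
\sign(t)e^{t/2}N_U(t)=\gamma K_U(t)-(K_U'+K_U/2)*\mu(t).
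\]
On $J$, differentiation shows $-(m'+m/2)(t)=\sign(t)e^{t/2}N(t)$, and $\|m\|_{C^{s+2}(J)}\le C$.

Let $\chi$ be smooth, supported in $J$ and equal to one on $[t_0-\frac32\zeta,t_0+\frac32\zeta]$. Because $K$ is a Schwartz function, $(1-\chi)\mu$ and $\gamma K_U$ contribute at most $CU^{-s-1}$ on $J_0$. The part $\chi\mu$ contributes $-K_U*((\chi m)'+\chi m/2)$. As $\int K=1$ and all higher moments of $K$ vanish, Taylor's formula shows that this differs from $-(m'+m/2)$ by at most $CU^{-s-1}$ on $J_0$. Altogether $\sup_{J_0}|\hat N-N|\le CU^{-s-1}$. By the definition of $\hat q$,
\[
R^{-1}|\hat q-q|\le|N(\hat q)-\tau|\le2\sup_{J_0}|\hat N-N|\le CU^{-s-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:rate} and \ref{thm:spread}]
If $k<k_0$, then $k_*$ is bounded and both claims follow from $q,\hat q\in J_0$. Otherwise $k\asymp k_*$, and Lemmas~\ref{lem:extra} and \ref{lem:quant} give $\E|\hat q-q|\le Ck^{-(s+1)/\beta}+Ce^{-k}$.

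For Theorem~\ref{thm:spread} apply the estimator with $k=\lfloor c_0k_*(\delta)\rfloor$ to the exact prices of $\theta_1$. By Lemma~\ref{lem:extra}, $\Omega$ holds with respect to both $\theta_1$ and $\theta_2$. So $\hat q$ is within $Ck^{-(s+1)/\beta}$ of both quantiles.
\end{proof}

\subsection{Lower bounds for Section~\ref{sec:options}}

\begin{prop}\label{prop:two}
For $R\ge R_0$ there are $\theta_0\in\M_\tau^s$ and $k_1\ge1$ with the following property. For every $k\ge k_1$ and all $z_1,\dots,z_k\in[-2k^\alpha,2k^\alpha]$, not necessarily distinct, there is $\theta_1\in\M_\tau^s$ such that
\[
|q(\theta_1)-q(\theta_0)|\ge ck^{-(s+1)/\beta},
\]
the difference $O_1-O_0$ extends to an entire function, and
\begin{equation}\label{eq:two}
\sup_{x\in\R}|(O_1-O_0)(x)|\le e^{-k},\qquad|(O_1-O_0)(z)|\le\prod_{j=1}^k\frac{|z-z_j|}{2ek^\alpha}\quad\text{for }|z|\le4k^\alpha.
\end{equation}
\end{prop}

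\begin{proof}
Write $\rho:=k^\alpha$, $\omega:=\omega_{1/2}$ and $\|\cdot\|:=\|\cdot\|_{1/2}$.

\emph{Step 1: The base model.} If $\beta=2$, let $\sigma=1$ and $\nu_\circ=0$. If $\beta<2$, let $\sigma=0$ and let $\nu_\circ$ have the density $|x|^{-1-\beta}$ on $\{|x|\le1\wedge(|t_0|-2\zeta)\}$. Put
\[
\theta_0:=(\sigma^2,0,\nu_\circ+\lambda e^{-x/2}\omega(x)\dd x),
\]
where $\lambda>0$ is determined by $N_0(t_0)=\tau$. Then $\psi_0=\psi_\circ+\lambda\F\omega$ with an entire function $\psi_\circ$. For $u=u_1+iu_2$,
\[
\Re\psi_\circ(u)=\psi_\circ(iu_2)-\frac{\sigma^2u_1^2}2-\int(1-\cos u_1x)e^{(1/2-u_2)x}\nu_\circ(\mathrm dx),
\]
and therefore
\begin{equation}\label{eq:circ}
ce^{-C_4|u_1|^\beta}\le|e^{T\psi_\circ(u)}|\le Ce^{-c|u_1|^\beta}\qquad\text{for }|u_2|\le1.
\end{equation}
The measures $\Pi_\pm:=\sum_{j\ge0}(\pm T\lambda\omega)^{*j}/j!$ have the Fourier transforms $e^{\pm T\lambda\F\omega}$. Convolution with either of them is bounded with respect to $\|\cdot\|$.

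\emph{Step 2: An oscillating perturbation.} With a large constant $b\ge1$ to be chosen, let
\[
\Upsilon:=bk^{1/\beta},\qquad G_0(x):=\Upsilon^{-s-2}\sin(\Upsilon(x-t_0))e^{-(x-t_0)^2},\qquad D_0:=\tilde P_0*G_0.
\]
For $|u_2|\le1$ we have $|\F G_0(u)|\le Ce^{-(|u_1|-\Upsilon)^2/4}$. The function $D_\circ:=\F^{-1}[e^{T\psi_\circ}\F G_0]$ is entire, and a shift of the contour to $u_2=-\sign x$ gives
\[
|D_\circ(x+iy)|\le Ce^{-|x|}\int\exp\big(|u_1y|-c|u_1|^\beta-(|u_1|-\Upsilon)^2/4\big)\dd u_1.
\]
Let $|y|\le c_4\Upsilon^{\beta-1}$ with $c_4$ small. For $|u_1|\le\Upsilon/2$ the exponent is at most $-\Upsilon^\beta/32$, and for $|u_1|>\Upsilon/2$ it is at most $-c|u_1|^\beta/2$. Since $D_0=\Pi_+*D_\circ$, we conclude that $D_0$ is entire and
\begin{equation}\label{eq:D0}
|D_0(x+iy)|\le Ce^{-c_5b^\beta k}\omega(x)\qquad\text{for }|y|\le4\rho,
\end{equation}
provided that $c_4b^{\beta-1}\ge4$. The constants $c_4$ and $c_5$ do not depend on $b$.

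\emph{Step 3: Forcing zeros at the nodes.} Let $E(z):=\exp(-\epsilon kz^2/\rho^2)$ with $\epsilon:=1/(8C_4+8)$. Let $Q$ be the real polynomial of degree less than $k$ that interpolates $D_0/E$ at $z_1,\dots,z_k$, counted with multiplicity. Put $D_1:=QE$. By \eqref{eq:D0},
\[
M:=\max_{|z|=4\rho}|D_0/E|\le Ce^{2k-c_5b^\beta k}.
\]
Cauchy's formula bounds the divided difference of order $j$ by $2M(2\rho)^{-j}$. Newton's formula then gives $|Q(z)|\le2M\sum_{j<k}(1+|z|/(2\rho))^j\le2kMe^{k|z|/(2\rho)}$ for all $z$. Since $k\ge\rho^2$, it follows that
\begin{equation}\label{eq:D1}
|D_1(x+iy)|\le Me^{Ck}\exp\Big(-\frac{\epsilon kx^2}{2\rho^2}+\frac{2\epsilon ky^2}{\rho^2}\Big)\le Me^{Ck}e^{-2|x|}\exp\Big(\frac{2\epsilon ky^2}{\rho^2}\Big).
\end{equation}
We compute $\F D_1(u)$ for $|u_2|\le1$ along the line $y=u_1\rho^2/(4\epsilon k)$. With $v:=u_1k^{-1/\beta}$ we have $u_1^2\rho^2/k=kv^2$, and thus $|\F D_1(u)|\le Me^{Ck}e^{-kv^2/(8\epsilon)}$. Moreover, $|u_1|^\beta\le k(1+v^2)$. So \eqref{eq:circ} and the choice of $\epsilon$ yield
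\[
|\F D_1(u)e^{-T\psi_\circ(u)}|\le Me^{Ck}e^{-kv^2},\qquad|u_2|\le1.
\]
Hence $G_1:=\Pi_-*\F^{-1}[\F D_1e^{-T\psi_\circ}]$ is real and smooth, and $\tilde P_0*G_1=D_1$. Another shift of the contour shows $\|G_1^{(j)}\|\le Me^{Ck}$ for $j\le s+4$.

None of the constants in this step depends on $b$. We can therefore fix $b$ so large that, by \eqref{eq:D0} and \eqref{eq:D1},
\begin{equation}\label{eq:small}
\max_{j\le s+4}\|G_1^{(j)}\|\le Ce^{-k},\qquad|(D_0-D_1)(x+iy)|\le Ce^{-k}\omega(x)\quad\text{for }|y|\le4\rho.
\end{equation}

\emph{Step 4: The alternative.} Apply Lemma~\ref{lem:pert} to $\theta_0$ and $G:=\eta(G_0-G_1)$, where $\eta>0$ is a small constant. For large $k$ we have
\[
\|g\|+\|g\|_{C^s(\R)}\le C\eta,\qquad\|G'+G/2\|_\infty\le C\eta\Upsilon^{-s-1},\qquad(G'+G/2)(t_0)\ge\tfrac12\eta\Upsilon^{-s-1}.
\]
For small $\eta$ the first bound gives $|f|\le\frac\lambda2e^{-x/2}\omega$. It also gives $\|f\|_{C^s(J)}\le C$, because $\|g^{*j}\|_{C^s}\le\|g\|_{C^s}\|g\|_{L^1}^{j-1}$. The terms with $j\ge2$ in \eqref{eq:Ndiff} are $\mathcal O(\eta^2\Upsilon^{-s-1})$, so that
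\[
c\eta\Upsilon^{-s-1}\le|N_1(t_0)-\tau|\le C\eta\Upsilon^{-s-1}.
\]
The jump density of the resulting triplet $\theta_1$ is bounded above and below on $J$. For small $\eta$ and large $R_0$, both $\theta_0$ and $\theta_1$ thus belong to $\M_\tau^s$, and $|q(\theta_1)-t_0|\ge ck^{-(s+1)/\beta}$.

Finally, $(O_1-O_0)(z)=-\eta e^{z/2}(D_0-D_1)(z)$ is entire and vanishes at $z_1,\dots,z_k$. By \eqref{eq:small} and $e^{x/2}\omega(x)\le1$, it is bounded by $e^{-k}$ on the strip $|\Im z|\le4\rho$ if $\eta$ is small. On the circle $|z|=4\rho$ we have $|z-z_j|\ge2\rho$. The maximum principle for $(O_1-O_0)(z)/\prod_j(z-z_j)$ now gives the second bound in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:rate} and \ref{thm:spread}]
We may assume $|a|\le k_1^\alpha$. Given $\eps\in[0,1]$, let $k:=k_1\vee(2k_*(\eps)+2)$, so that $k\asymp k_*(\eps)$. We claim that the nodes in Proposition~\ref{prop:two} can be chosen such that
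\begin{equation}\label{eq:close}
\max_{j\le n}|O_1(x_j)-O_0(x_j)|\le\eps.
\end{equation}
If $k\ge n$, then $|x_j|\le|a|+n^\alpha\le2k^\alpha$. We include all strikes among the nodes, and the prices coincide.

If $k<n$, the integer $k_*(\eps)+1\le k/2$ violates the inequality in \eqref{eq:kstar}. Hence $(e+k^\alpha/A)^{-k/2}<\eps$. We take $z_1=\dots=z_k=a$ and use the second bound in \eqref{eq:two} if $A\le2k^\alpha$, and the first one otherwise. This gives
\[
\sup_I|O_1-O_0|\le\big(e\vee(2ek^\alpha/A)\big)^{-k}\le(e+k^\alpha/A)^{-k/2}<\eps,
\]
which proves \eqref{eq:close}.

The choice $\eps=\delta$ proves Theorem~\ref{thm:spread}. For $\eps=\delta/n$ the Kullback--Leibler divergence between the two laws of the observations is at most $1/(2n)$, and the laws coincide if $\delta=0$. By Pinsker's inequality their total variation distance is at most $1/2$. Le Cam's two-point argument \citep[Chap.~2]{tsybakov2009} then bounds the maximal risk of any estimator from below by $|q(\theta_1)-q(\theta_0)|/4$.
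\end{proof}

\subsection{Proof of Theorem~\ref{thm:cens}}

For large $n$ we have $|a|+A\le r$ and $A\le r/2$, so \eqref{eq:hermite} and \eqref{eq:lagrange} apply with $A'=A$ to the function $V$ from \eqref{eq:Vcens}. At each node the error of the empirical value is centered with variance at most $C/n$. Moreover, $(6er/A)^k\vee e^k\le n^{c_0}$. The contribution $\xi$ of these errors to $\hat V$ thus satisfies $\E\sup_{|z|\le r}|\xi|^2\le Ck\,n^{2c_0-1}\le Ce^{-3k}$. Hence $P(\Omega)\ge1-Ce^{-k}$, and Lemma~\ref{lem:quant} gives the upper bound.

For the lower bound use Proposition~\ref{prop:two} with all nodes equal to $a$ and $k=\lceil C\log n/\log\log n\rceil$. If $C$ is large, then $|O_1-O_0|\le1/n$ on the disc $|z-a|\le A+1$ for large $n$. We have
\[
P_1(L_T>x)-P_0(L_T>x)=-e^{-x}(O_1-O_0)'(x).
\]
By Cauchy's estimates, the distribution functions and the densities of $L_T$ under $\theta_0$ and $\theta_1$ therefore differ by $\mathcal O(1/n)$ on $I$. Consider the event that exactly one jump comes from the part $\lambda e^{-x/2}\omega$ of the L\'evy measure. It shows that the density under $\theta_0$ is bounded below by a positive continuous function. In particular, this density is bounded away from zero on $I$, and both censoring events have positive probability. The $\chi^2$-divergence between the two laws of $Z_1$ is thus $\mathcal O(n^{-2})$, and the total variation distance between the laws of the samples tends to zero. The two-point argument finishes the proof.\qed

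\end{document}
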